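\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Open-loop equilibria in time-inconsistent stochastic recursive control problems: a proof without variational equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

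\begin{document}
\maketitle

\begin{abstract}
Hamaguchi characterized the open-loop equilibrium controls of a stochastic control problem whose cost solves a backward stochastic Volterra integral equation. We give a short, self-contained proof of his theorem, under slightly weaker assumptions. The two adjoint equations say that a certain random quadratic polynomial, evaluated at the exact perturbation of the state, solves the perturbed cost equation up to a Taylor remainder. One application of It\^o's formula and one stability estimate then give the expansion of the cost. The proof uses no variational equations, and it does not differentiate any solution with respect to its time parameter.
\end{abstract}

\noindent\textbf{Keywords:} time-inconsistency; open-loop equilibrium control; extended backward stochastic Volterra integral equation; stochastic maximum principle

\section{Introduction}

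Let $W$ be a one-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, with augmented natural filtration $(\mathcal F_t)_{t\ge0}$, and fix $T>0$. This paper concerns the controlled stochastic differential equation (SDE)
\begin{equation}\label{state}
dX(s)=b(s,u(s),X(s))\,ds+\sigma(s,u(s),X(s))\,dW(s),\qquad X(\tau)=x_\tau,
\end{equation}
with the cost $Y(\tau)$ determined by the backward stochastic Volterra integral equation (BSVIE)
\begin{equation}\label{cost}
Y(t)=h(t,X(T))+\int_t^Tf(t,s,u(s),X(s),Y(s),Z(t,s))\,ds-\int_t^TZ(t,s)\,dW(s).
\end{equation}
If $h$ and $f$ do not depend on $t$, then \eqref{cost} is a backward stochastic differential equation (BSDE). In general it models recursive preferences with non-exponential discounting \cite{WY}, and a control that is optimal today need not be optimal later. Following Strotz \cite{Str}, one looks for equilibria instead. Closed-loop equilibria for \eqref{state}--\eqref{cost} were studied by Wang--Yong \cite{WY}. We consider open-loop equilibria, a notion due to Hu--Jin--Zhou \cite{HJZ}.

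Hamaguchi \cite[Theorem 4.4]{Ham} proved that a control is an open-loop equilibrium if and only if it minimizes a generalized Hamiltonian pointwise. The Hamiltonian is built from two adjoint equations, which are extended BSVIEs (EBSVIEs) in the sense of Wang \cite{Wang}. His proof, the only one we know, extends the methods of Peng \cite{Peng} and Hu \cite{Hu}. It approximates the state by two variational equations, splits the increment of the generator into four parts, estimates these uniformly in $t$, and passes through auxiliary BSVIEs on two subintervals. It also relies on a differentiability theorem for EBSVIEs to define the diagonal ``$Z(s,s)$''.

\medskip
Here is our approach. Let $\xi$ be the exact difference between the perturbed state and the reference state. Let $\hat Y$ be the reference cost, and let $p$ and $P$ be the adjoint processes. We apply It\^o's formula to
\[
\hat Y(t,s)+\ip{p(t,s)}{\xi(s)}+\tfrac12\ip{P(t,s)\xi(s)}{\xi(s)}
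\]
and collect the resulting terms, unexpanded, in one function $F$ of $\xi(s)$ and the control. The generators of the equations for $\hat Y$, $p$ and $P$ are exactly the value, gradient and Hessian of $F$ at $\xi=0$ and the reference control. So the error is a Taylor remainder of $F$, plus the increment of the Hamiltonian on the interval where the control is changed.

The theorem, the adjoint equations and the notion of diagonal process are Hamaguchi's. Comparing a recursive cost with a quadratic expression in the adjoint processes is Hu's idea \cite{Hu}, applied there and in \cite{Ham} to the variational processes. Pairing adjoint processes with an exact state difference is familiar from the study of the link between the maximum principle and dynamic programming \cite[Chapter 5]{YZ}, and from the method of successive approximations of Ji--Xu \cite{JX}. Alia \cite{Alia} obtained sufficient conditions for open-loop equilibria by verification with backward stochastic PDEs. Our polynomial may be viewed as a second-order approximate solution of such an equation, although none has to be solved.

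\medskip
Three things make the proof shorter than that of \cite{Ham}.
\begin{itemize}
\item The function $F$ replaces the variational equations and the term-by-term expansion (Lemma \ref{lem:F}). The only estimate needed for $\xi$ is that it is $O(\sqrt\ep)$.
\item The Hamiltonian term is built into the approximate solution, so a single comparison on the whole time interval suffices. The error has to be $o(\ep)$ only for each fixed $t$, and this follows from dominated convergence (Lemmas \ref{lem:error} and \ref{lem:expansion}).
\item The diagonal processes are constructed from Lipschitz continuity in $t$, which comes directly from the basic BSDE estimate (Lemma \ref{lem:diag}). The differentiability theorem \cite[Theorem 3.7]{Ham} is not needed, and we do not reprove it.
\end{itemize}
No result of \cite{Ham} is used in the proof. Apart from textbook analysis and stochastic calculus, the only input is the $L^k$-theory of Lipschitz BSDEs.

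Section \ref{sec:prelim} sets up notation and constructs diagonal processes. Section \ref{sec:EBSVIE} solves EBSVIEs. Section \ref{sec:control} formulates the control problem and states the theorem, and Section \ref{sec:proof} proves it.

\section{Preliminaries}\label{sec:prelim}

Let $0\le S<T$ and $k\ge2$. We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$ and $\E_t$ for conditional expectation given $\mathcal F_t$. For a process $\varphi$ on $[S,T]$ with values in a Euclidean space, put
\[
\|\varphi\|_{k,r}:=\Bigl\|\Bigl(\int_S^T|\varphi(s)|^r\,ds\Bigr)^{1/r}\Bigr\|_k\quad(r=1,2),\qquad
\|\varphi\|_{k,\infty}:=\|\varphi^*\|_k,\quad \varphi^*:=\sup_s|\varphi(s)|.
\]
Let $L^{k,r}$ be the Banach space of progressively measurable processes for which this norm is finite, with continuous paths if $r=\infty$. Let $\bH^k:=L^{k,\infty}\times L^{k,2}$. For processes, ``a.e.'' and ``in measure'' refer to $ds\otimes d\mathbb P$. The Cauchy--Schwarz and Minkowski inequalities give, for any interval $I$,
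\begin{equation}\label{CS}
\|\1_I\varphi\|_{k,1}\le|I|^{1/2}\|\1_I\varphi\|_{k,2},\qquad
\|\varphi\psi\|_{k,1}\le\|\varphi\|_{2k,2}\|\psi\|_{2k,2},\qquad
\|\varphi\|_{k,1}\le\int_S^T\|\varphi(s)\|_k\,ds.
\end{equation}
We also use dominated convergence in the following form. If $a_j$ is uniformly bounded and tends to $0$ in measure, and $\varphi\in L^{k,r}$ with $r\in\{1,2\}$, then $\|a_j\varphi\|_{k,r}\to0$.

\subsection{Stochastic processes with two time-parameters}

We regard a field $Y(t,s)$ as a map $t\mapsto Y(t,\cdot)$ into a space of processes. If $Y\in C([S,T];L^{k,\infty})$, then $s\mapsto Y(s,s)$ is adapted and continuous in $L^k(\Omega)$. We always take its progressively measurable version, which belongs to $L^{k,2}$. An element of $L^{k,2}$ is defined only a.e., so the diagonal of $Z\in C([S,T];L^{k,2})$ needs a definition.

\begin{defi}[{Property (D) of \cite{Ham}}]\label{def:diag}
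An integrable, progressively measurable process $\zeta$ is the \emph{diagonal} of $Z$, written $\Diag[Z]$, if
\[
\lim_{\ep\downarrow0}\frac1\ep\,\E\int_t^{t+\ep}|Z(t,s)-\zeta(s)|\,ds=0\qquad\text{for every }t\in[S,T).
\]
\end{defi}

Two diagonals $\zeta_1,\zeta_2$ agree a.e., by Lebesgue's differentiation theorem applied to $\E|\zeta_1(s)-\zeta_2(s)|$. Existence follows from a dyadic argument of the kind used in sewing lemmas; compare \cite{Le}.

\begin{lemm}\label{lem:diag}
Suppose that $\|Z(t,\cdot)-Z(t',\cdot)\|_{k,2}\le\Lambda|t-t'|$ for all $t,t'\in[S,T]$. Then $\Diag[Z]$ exists, belongs to $L^{k,2}$, and satisfies
\begin{equation}\label{diag est}
\bigl\|\1_{[t,t+\ep]}\bigl(Z(t,\cdot)-\Diag[Z]\bigr)\bigr\|_{k,2}\le\Lambda\ep,\qquad t\in[S,T),\ \ep>0.
\end{equation}
\end{lemm}

\begin{proof}
Let $\delta_m:=2^{-m}(T-S)$ and $t_j:=S+j\delta_m$, and put $Z_m(s):=Z(t_j,s)$ for $s\in[t_j,t_{j+1})$. On the $j$th cell, $Z_{m+1}-Z_m$ is either $0$ or $Z(t_j+\delta_{m+1},\cdot)-Z(t_j,\cdot)$. Since $\|\varphi\|_{k,2}^2=\|\int|\varphi|^2ds\|_{k/2}$, summing over the $2^m$ cells gives
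\[
\|Z_{m+1}-Z_m\|_{k,2}^2\le2^m(\Lambda\delta_{m+1})^2\le\Lambda^2T^2\,2^{-m}.
\]
Hence $Z_m$ converges in $L^{k,2}$ to some $\zeta$. If $t_i\le t<t_{i+1}$, then on $[t,t+\ep]$ we have
\[
Z_m=Z(t_i,\cdot)+\sum_{t<t_j\le t+\ep}\1_{[t_j,T]}\bigl(Z(t_j,\cdot)-Z(t_{j-1},\cdot)\bigr).
\]
Thus $\|\1_{[t,t+\ep]}(Z(t,\cdot)-Z_m)\|_{k,2}\le\Lambda(\ep+2\delta_m)$. Letting $m\to\infty$ gives \eqref{diag est} for $\zeta$. By \eqref{CS}, the expectation in Definition \ref{def:diag} is then at most $\Lambda\ep^{3/2}$.
\end{proof}

\subsection{Known results for BSDEs}

\begin{lemm}[\cite{BDHPS}]\label{lem:BSDE}
Let $\psi\in L^k(\Omega)$ be $\mathcal F_T$-measurable. Let $g(s,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $g(\cdot,0,0)\in L^{k,1}$. Then the BSDE
\[
-dY(s)=g(s,Y(s),Z(s))\,ds-Z(s)\,dW(s),\qquad Y(T)=\psi,
\]
has a unique solution $(Y,Z)\in\bH^k$. If $(Y',Z')\in\bH^k$ satisfies $-dY'=a\,ds-Z'\,dW$ with $a\in L^{k,1}$, then
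\begin{equation}\label{stab}
\|(Y-Y',Z-Z')\|_{\bH^k}\le C\bigl(\|\psi-Y'(T)\|_k+\|g(\cdot,Y',Z')-a\|_{k,1}\bigr).
\end{equation}
The constant $C$ depends on $k$, $L$ and $T$, and not on $S$.
\end{lemm}

Inequality \eqref{stab} is the usual a priori bound, applied to the BSDE solved by $(Y-Y',Z-Z')$.

\section{Well-posedness and regularity of EBSVIEs}\label{sec:EBSVIE}

Both the cost and the adjoint processes solve equations of the form
\begin{equation}\label{EBSVIE}
Y(t,s)=\psi(t)+\int_s^Tg\bigl(t,r,Y(r,r),Y(t,r),Z(t,r)\bigr)\,dr-\int_s^TZ(t,r)\,dW(r),\qquad t,s\in[S,T].
\end{equation}

\begin{assum}\label{ass:E}
The random variables $\psi(t)$ are $\mathcal F_T$-measurable, and $t\mapsto\psi(t)$ is continuous into $L^k(\Omega)$. For each $t$, the map $g(t,s,\eta,y,z)$ is progressively measurable and $L$-Lipschitz in $(\eta,y,z)$. For all processes $\eta,y,z\in L^{k,1}$, the map $t\mapsto g(t,\cdot,\eta(\cdot),y(\cdot),z(\cdot))$ is continuous into $L^{k,1}$.
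\end{assum}

The next result is the usual Picard argument; compare \cite{Wang} and \cite[Theorem 3.4]{Ham}.

\begin{prop}\label{prop:EBSVIE}
Under Assumption \ref{ass:E}, equation \eqref{EBSVIE} has a unique solution $(Y,Z)\in C([S,T];\bH^k)$. With $\theta(s):=(Y(s,s),Y(t',s),Z(t',s))$, it satisfies
\begin{equation}\label{t-est}
\|(Y,Z)(t,\cdot)-(Y,Z)(t',\cdot)\|_{\bH^k}\le C\bigl(\|\psi(t)-\psi(t')\|_k+\|g(t,\cdot,\theta)-g(t',\cdot,\theta)\|_{k,1}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Consider the Banach space of adapted continuous maps $\eta:[S,T]\to L^k(\Omega)$. Given such an $\eta$, replace $Y(r,r)$ by $\eta(r)$ in \eqref{EBSVIE} and solve the resulting BSDE for each $t$. By \eqref{stab}, the solutions satisfy \eqref{t-est} with $\eta(s)$ as the first entry of $\theta(s)$. So they are continuous in $t$, and $\Gamma\eta(t):=Y(t,t)$ lies in the same space as $\eta$. By \eqref{stab} on $[t,T]$,
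\[
\|\Gamma\eta(t)-\Gamma\eta'(t)\|_k\le C\int_t^T\|\eta(s)-\eta'(s)\|_k\,ds.
\]
Hence $\Gamma^m$ has Lipschitz constant at most $(CT)^m/m!$, and $\Gamma$ has exactly one fixed point. Fixed points of $\Gamma$ correspond to solutions of \eqref{EBSVIE}.
\end{proof}

\section{Time-inconsistent stochastic recursive control problems}\label{sec:control}

Let $U$ be a separable metric space, and let $\mathcal U[\tau,T]$ be the set of progressively measurable $U$-valued processes on $[\tau,T]$. An \emph{initial condition} is a pair $(\tau,x_\tau)$, where $\tau\in[0,T)$ and $x_\tau$ is an $\R^n$-valued $\mathcal F_\tau$-measurable random variable with finite moments of all orders. We write $Df$ and $D^2f$ for the gradient and Hessian of $f$ in $(x,y,z)$.

\begin{assum}\label{ass:S}
The maps $b,\sigma:[0,T]\times U\times\R^n\to\R^n$ are measurable, continuous in $u$, and $C^2$ in $x$. Their values at $x=0$, and their first and second derivatives in $x$, are bounded.
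\end{assum}

\begin{assum}\label{ass:C}
The maps $h:[0,T]\times\R^n\to\R$ and $f:[0,T]^2\times U\times\R^n\times\R\times\R\to\R$ are measurable, and $f$ is continuous in $u$. Moreover:
\begin{enumerate}
\item $h$ is $C^2$ in $x$ and $f$ is $C^2$ in $(x,y,z)$. The functions $h(t,0)$, $f(t,s,u,0,0,0)$, $\partial_xh$, $\partial_x^2h$, $Df$ and $D^2f$ are bounded.
\item $\partial_x^2h$ is continuous, and $D^2f$ is continuous in $(t,x,y,z)$ for each $(s,u)$.
\item There is $L>0$ such that, for $\varphi=h,\partial_xh,f,Df$,
\[
|\varphi(t,s,u,x,y,z)-\varphi(t',s,u,x,y,z)|\le L|t-t'|(1+|x|+|y|+|z|).
\]
\end{enumerate}
\end{assum}

These assumptions are in force from now on. Given an initial condition $(\tau,x_\tau)$ and $u\in\mathcal U[\tau,T]$, the SDE \eqref{state} has a unique solution $X$, and $X\in L^{k,\infty}$ for all $k$. The data
\[
\psi(t)=h(t,X(T)),\qquad g(t,s,\eta,y,z)=f(t,s,u(s),X(s),\eta,z)
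\]
satisfy Assumption \ref{ass:E} on $[\tau,T]$ for all $k$. Let $(Y,Z)$ be the solution of \eqref{EBSVIE} with these data. Then $Y(t):=Y(t,t)$ and $Z$ solve \eqref{cost}; this is the solution concept of \cite{Ham}. The cost is $J(\tau,x_\tau;u):=Y(\tau,\tau)$.

Fix an initial condition $(t_0,x_{t_0})$ and a control $\hat u\in\mathcal U[t_0,T]$, and let $\hat X$, $\hat Y$, $\hat Z$ be the corresponding processes. For $v\in\mathcal U[t_0,T]$, $\tau\in[t_0,T)$ and $0<\ep<T-\tau$, let $u^\ep\in\mathcal U[\tau,T]$ equal $v$ on $[\tau,\tau+\ep)$ and $\hat u$ on $[\tau+\ep,T]$. Put
\[
\Delta J^\ep:=J(\tau,\hat X(\tau);u^\ep)-J(\tau,\hat X(\tau);\hat u|_{[\tau,T]}).
\]

\begin{defi}[\cite{Ham}]
The control $\hat u$ is an \emph{open-loop equilibrium control} for $(t_0,x_{t_0})$ if
\[
\liminf_{\ep\downarrow0}\frac1\ep\,\E[\chi\,\Delta J^\ep]\ge0
\]
for all $v\in\mathcal U[t_0,T]$, all $\tau\in[t_0,T)$, and all bounded $\mathcal F_\tau$-measurable $\chi\ge0$.
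\end{defi}

We abbreviate by evaluating along the reference processes. Thus $b,\sigma,b_x,\sigma_x,b^i_{xx},\sigma^i_{xx}$ are taken at $(s,\hat u(s),\hat X(s))$, and $h(t),h_x(t),h_{xx}(t)$ at $(t,\hat X(T))$. Likewise $f(t,s)$ and its derivatives are taken at $(t,s,\hat u(s),\hat X(s),\hat Y(s),\hat Z(t,s))$. The \emph{adjoint equations} are the following EBSVIEs on $[t_0,T]$, with values in $\R^n$ and $\R^{n\times n}$:
\begin{align}
p(t,s)&=h_x(t)+\int_s^Tg_1(t,r)\,dr-\int_s^Tq(t,r)\,dW(r),\label{adj1}\\
P(t,s)&=h_{xx}(t)+\int_s^Tg_2(t,r)\,dr-\int_s^TQ(t,r)\,dW(r).\label{adj2}
\end{align}
Here and below, two-parameter fields written without arguments are evaluated at $(t,s)$, and
\begin{align*}
g_1(t,s)&:=b_x^\top p+\sigma_x^\top q+f_x+f_y\,p(s,s)+f_z(\sigma_x^\top p+q),\\
g_2(t,s)&:=b_x^\top P+Pb_x+\sigma_x^\top Q+Q\sigma_x+\sigma_x^\top P\sigma_x+\sum_{i=1}^n(p^ib^i_{xx}+q^i\sigma^i_{xx})\\
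&\qquad+B\,D^2f\,B^\top+f_y\,P(s,s)+f_z\Bigl(\sigma_x^\top P+P\sigma_x+Q+\sum_{i=1}^np^i\sigma^i_{xx}\Bigr),\\
B(t,s)&:=\bigl[\,I_n,\ p(s,s),\ \sigma_x^\top p+q\,\bigr]\in\R^{n\times(n+2)}.
\end{align*}

\begin{prop}\label{prop:adjoint}
For every $k\ge2$, equations \eqref{adj1} and \eqref{adj2} have unique solutions in $C([t_0,T];\bH^k)$. The matrices $P$ and $Q$ are symmetric. The maps $t\mapsto\hat Z(t,\cdot)$ and $t\mapsto q(t,\cdot)$ are Lipschitz into $L^{k,2}$. In particular, $\Diag[\hat Z]$ and $\Diag[q]$ exist and satisfy \eqref{diag est}.
\end{prop}

\begin{proof}
By \eqref{t-est} and Assumption \ref{ass:C}(iii), $t\mapsto\hat Z(t,\cdot)$ is Lipschitz into $L^{k,2}$ for all $k$. Hence so is $t\mapsto Df(t,\cdot)$, because
\[
|Df(t,s)-Df(t',s)|\le L|t-t'|\bigl(1+|\hat X(s)|+|\hat Y(s)|+|\hat Z(t',s)|\bigr)+C|\hat Z(t,s)-\hat Z(t',s)|.
\]
Also, $t\mapsto D^2f(t,\cdot)$ is bounded and continuous in measure, by Assumption \ref{ass:C}(i)--(ii).

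The generator of \eqref{adj1} is affine, with bounded coefficients that are continuous in $t$ in measure. So Proposition \ref{prop:EBSVIE} applies for all $k$. By \eqref{t-est} and \eqref{CS}, the $\bH^k$-distance between $(p,q)(t,\cdot)$ and $(p,q)(t',\cdot)$ is at most
\[
C\|h_x(t)-h_x(t')\|_k+C\|Df(t,\cdot)-Df(t',\cdot)\|_{2k,2}\,\bigl\|1+|p(\cdot,\cdot)|+|p(t',\cdot)|+|q(t',\cdot)|\bigr\|_{2k,2},
\]
where $p(\cdot,\cdot)$ denotes the process $p(s,s)$. This is at most $C|t-t'|$.

It follows that $t\mapsto B(t,\cdot)$ is continuous into every $L^{k,2}$. Hence the terms of $g_2$ not involving $P$ or $Q$ are continuous in $t$ into every $L^{k,1}$. The other terms are linear, with bounded coefficients that are continuous in measure. So Proposition \ref{prop:EBSVIE} applies to \eqref{adj2}. The transpose of a solution is again a solution, which proves symmetry.
\end{proof}

For $v\in U$ put $\delta\sigma(s,v):=\sigma(s,v,\hat X(s))-\sigma(s,\hat u(s),\hat X(s))$, and define
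\begin{equation}\label{H}
\begin{split}
\cH(s,v)&:=\ip{p(s,s)}{b(s,v,\hat X(s))}+\ip{\Diag[q](s)}{\sigma(s,v,\hat X(s))}+\tfrac12\ip{P(s,s)\delta\sigma(s,v)}{\delta\sigma(s,v)}\\
&\qquad+f\bigl(s,s,v,\hat X(s),\hat Y(s),\Diag[\hat Z](s)+\ip{p(s,s)}{\delta\sigma(s,v)}\bigr).
\end{split}
\end{equation}
This function is progressively measurable, and continuous in $v$.

\begin{theo}[{Hamaguchi \cite[Theorem 4.4]{Ham}}]\label{thm:main}
Under Assumptions \ref{ass:S} and \ref{ass:C}, $\hat u$ is an open-loop equilibrium control for $(t_0,x_{t_0})$ if and only if, for a.e.\ $(s,\omega)\in[t_0,T]\times\Omega$,
\begin{equation}\label{min}
\cH(s,v)\ge\cH(s,\hat u(s))\qquad\text{for all }v\in U.
\end{equation}
\end{theo}

\begin{rem}
This contains the theorem of \cite{Ham}, which is also stated for a one-dimensional Brownian motion. Assumptions 4 and 5 there imply ours: the Lipschitz conditions bound the derivatives, and the linear growth of $\partial_th$, $\partial_t\partial_xh$, $\partial_tf$ and $\partial_tDf$ gives Assumption \ref{ass:C}(iii). The adjoint equations are the same. The diagonal processes of \cite{Ham} satisfy Definition \ref{def:diag}, so they coincide with ours. Unlike \cite{Ham}, we require no differentiability in $t$, no uniform moduli of continuity for the second derivatives, and no continuity of the derivatives in $u$.
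\end{rem}

\section{Proof of Theorem \ref{thm:main}: An approximate solution}\label{sec:proof}

For $x\in\R^n$ and $v\in U$, put $\Delta\varphi:=\varphi(s,v,\hat X(s)+x)-\varphi(s,\hat u(s),\hat X(s))$ for $\varphi=b,\sigma$, and define
\begin{align*}
\cY(t,s,x)&:=\hat Y(t,s)+\ip px+\tfrac12\ip{Px}x,\\
\cZ(t,s,x,v)&:=\hat Z(t,s)+\ip qx+\tfrac12\ip{Qx}x+\ip{p+Px}{\Delta\sigma},\\
F(t,s,x,v)&:=\ip{p+Px}{\Delta b}+\ip{q+Qx}{\Delta\sigma}+\tfrac12\ip{P\Delta\sigma}{\Delta\sigma}\\
&\qquad+f\bigl(t,s,v,\hat X(s)+x,\cY(s,s,x),\cZ(t,s,x,v)\bigr).
\end{align*}
Write $\hat F(t,s,x):=F(t,s,x,\hat u(s))$, which is $C^2$ in $x$. Let
\[
K(t,s):=1+|p|+|q|+|P|+|Q|+|p(s,s)|+|P(s,s)|.
\]
By Proposition \ref{prop:adjoint}, $\sup_t\|K(t,\cdot)\|_{k,2}<\infty$ for all $k$. The following lemma explains the form of the adjoint equations.

\begin{lemm}\label{lem:F}
For each $t$ and a.e.\ $(s,\omega)$,
\begin{equation}\label{jet}
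\hat F(t,s,0)=f(t,s),\qquad\partial_x\hat F(t,s,0)=g_1(t,s),\qquad\partial_x^2\hat F(t,s,0)=g_2(t,s).
\end{equation}
Moreover, for all $x$ and $v$,
\begin{equation}\label{bounds}
|\partial_xF(t,s,x,v)|\le C(1+|\hat X(s)|+|x|)K(t,s),\qquad|\partial_x^2\hat F(t,s,x)|\le C(1+|x|)^2K(t,s)^2.
\end{equation}
\end{lemm}

\begin{proof}
Take $v=\hat u(s)$. Then $\Delta\varphi^i=(\varphi_xx)^i+\frac12\ip{\varphi^i_{xx}x}x+o(|x|^2)$. So the sum of the first three terms of $F$ vanishes at $x=0$, its gradient there is $b_x^\top p+\sigma_x^\top q$, and its Hessian there is the first line of $g_2$. Similarly,
\[
\cZ=\hat Z+\ip{\sigma_x^\top p+q}x+\tfrac12\Bigl\langle\Bigl(\sigma_x^\top P+P\sigma_x+Q+\sum_ip^i\sigma^i_{xx}\Bigr)x,x\Bigr\rangle+o(|x|^2).
\]
Thus the map $x\mapsto(\hat X(s)+x,\cY(s,s,x),\cZ)$ has Jacobian $B^\top$ at $0$. By the chain rule, the last term of $F$ contributes the value $f(t,s)$, the last three terms of $g_1$, and the second line of $g_2$. This proves \eqref{jet}.

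For \eqref{bounds}, note that $\Delta b$ and $\Delta\sigma$ have bounded first and second derivatives in $x$. They are themselves bounded by $C(1+|\hat X(s)|+|x|)$, and by $C|x|$ if $v=\hat u(s)$. Consider $\cY(s,s,x)$, $\cZ$, and the first three terms of $F$. Their gradients are bounded by $C(1+|\hat X(s)|+|x|)K$. If $v=\hat u(s)$, their gradients and Hessians are bounded by $C(1+|x|)K$. Since $Df$ and $D^2f$ are bounded, the chain rule gives \eqref{bounds}.
\end{proof}

Now fix $v\in\mathcal U[t_0,T]$ and $\tau\in[t_0,T)$, and put $E:=[\tau,\tau+\ep)$. Constants $C$ do not depend on $\ep$ or $t$. Let
\[
\delta\cH(s):=\cH(s,v(s))-\cH(s,\hat u(s)).
\]
By linear growth, $|\delta\cH(s)|\le C(1+\hat X^*)^2\kappa(s)$, where
\[
\kappa(s):=1+|\hat Y(s)|+|p(s,s)|+|P(s,s)|+|\Diag[q](s)|+|\Diag[\hat Z](s)|.
\]
Since $\kappa\in L^{4,2}$, we have $\delta\cH\in L^{2,2}$.

Let $X^\ep$, $Y^\ep$, $Z^\ep$ be the processes on $[\tau,T]$ corresponding to $(\tau,\hat X(\tau))$ and $u^\ep$. By uniqueness, $\Delta J^\ep=Y^\ep(\tau,\tau)-\hat Y(\tau)$. The difference $\xi:=X^\ep-\hat X$ satisfies
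\[
d\xi=\Delta b\,ds+\Delta\sigma\,dW,\qquad\xi(\tau)=0,
\]
with $\Delta b$ and $\Delta\sigma$ evaluated at $(\xi(s),u^\ep(s))$. Both are bounded by $C|\xi|+C\1_E(1+\hat X^*)$. The Burkholder--Davis--Gundy and Gronwall inequalities therefore give
\begin{equation}\label{xi}
\|\xi^*\|_k\le C_k\sqrt\ep\qquad\text{for all }k\ge2.
\end{equation}

Next, let $(M,N)\in\bH^2$ solve $-dM=\1_E\,\delta\cH\,ds-N\,dW$ with $M(T)=0$. Then $M(\tau)=\E_\tau\int_E\delta\cH\,ds$, and $M$ and $N$ vanish after time $\tau+\ep$. By \eqref{CS} and \eqref{stab},
\begin{equation}\label{MN}
\bigl\||M|+|N|\bigr\|_{2,1}\le C\sqrt\ep\,\|\1_E\,\delta\cH\|_{2,1}\le C\ep\,\|\1_E\,\delta\cH\|_{2,2}=o(\ep).
\end{equation}

Our approximation of $(Y^\ep,Z^\ep)$ is
\[
\tilde Y(t,s):=\cY(t,s,\xi(s))+M(s),\qquad\tilde Z(t,s):=\cZ(t,s,\xi(s),u^\ep(s))+N(s).
\]
For fixed $t$, this pair lies in $\bH^2$. By It\^o's formula and the symmetry of $P$ and $Q$,
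\begin{align*}
d\cY(t,s,\xi(s))&=\Bigl\{\ip{p+P\xi}{\Delta b}+\ip{q+Q\xi}{\Delta\sigma}+\tfrac12\ip{P\Delta\sigma}{\Delta\sigma}\\
&\qquad-f(t,s)-\ip{g_1}\xi-\tfrac12\ip{g_2\xi}\xi\Bigr\}\,ds+\cZ(t,s,\xi,u^\ep)\,dW.
\end{align*}
The drift is in $L^{2,1}$. By the definition of $F$, we obtain
\begin{equation}\label{approx}
\begin{split}
-d\tilde Y(t,s)&=\Bigl\{f\bigl(t,s,u^\ep,X^\ep,\tilde Y(s,s)-M,\tilde Z(t,s)-N\bigr)-R(t,s)\Bigr\}\,ds-\tilde Z(t,s)\,dW,\\
\tilde Y(t,T)&=h(t,X^\ep(T))-R_0(t),
\end{split}
\end{equation}
where
\begin{align*}
R(t,s)&:=F(t,s,\xi,u^\ep)-f(t,s)-\ip{g_1}\xi-\tfrac12\ip{g_2\xi}\xi-\1_E\,\delta\cH,\\
R_0(t)&:=h(t,\hat X(T)+\xi(T))-h(t)-\ip{h_x(t)}{\xi(T)}-\tfrac12\ip{h_{xx}(t)\xi(T)}{\xi(T)}.
\end{align*}
Apart from $M$, $N$, $R$ and $R_0$, this is the equation for $(Y^\ep,Z^\ep)$.

\begin{lemm}\label{lem:error}
Let $e_\ep(t):=\|R_0(t)\|_2+\|\1_{[t,T]}R(t,\cdot)\|_{2,1}$ for $t\in[\tau,T]$. Then $\sup_te_\ep(t)\le C\ep$, and $e_\ep(t)=o(\ep)$ for each fixed $t$.
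\end{lemm}

\begin{proof}
Put $G(t,s,x):=F(t,s,x,v(s))-\hat F(t,s,x)$. Then $R=R_1+\1_ER_2+\1_ER_3$, where
\[
R_1:=\hat F(t,s,\xi)-f(t,s)-\ip{g_1}\xi-\tfrac12\ip{g_2\xi}\xi,\quad R_2:=G(t,s,\xi)-G(t,s,0),\quad R_3:=G(t,s,0)-\delta\cH.
\]

\emph{The terms $R_0$ and $R_1$.} By \eqref{jet}, both are second-order Taylor remainders. Hence
\[
|R_0(t)|+\int_\tau^T|R_1(t,s)|\,ds\le(\xi^*)^2\,w(t,\xi^*),
\]
where
\[
w(t,r):=\sup_{|x|\le r}|\partial_x^2h(t,\hat X(T)+x)-h_{xx}(t)|+\int_\tau^T\sup_{|x|\le r}|\partial_x^2\hat F(t,s,x)-\partial_x^2\hat F(t,s,0)|\,ds.
\]
By \eqref{bounds}, $w(t,r)\le C(1+r)^2\bigl(1+\int_\tau^TK(t,s)^2ds\bigr)$. By dominated convergence, $w(t,r)\downarrow0$ a.s.\ as $r\downarrow0$. In view of \eqref{xi}, $w(t,\xi^*)$ is bounded in $L^8(\Omega)$, uniformly in $t$ and $\ep$. For fixed $t$ it tends to $0$ in probability, and therefore in $L^4(\Omega)$. It remains to note that
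\[
\|(\xi^*)^2w(t,\xi^*)\|_2\le C\ep\,\|w(t,\xi^*)\|_4.
\]

\emph{The term $R_2$.} By \eqref{bounds}, $|R_2|\le C(1+\hat X^*+\xi^*)\,\xi^*K$. So \eqref{CS} and \eqref{xi} give
\[
\|\1_ER_2(t,\cdot)\|_{2,1}\le C\sqrt\ep\,\|\1_EK(t,\cdot)\|_{4,1}\le C\ep\,\|\1_EK(t,\cdot)\|_{4,2}.
\]
The last norm is uniformly bounded, and tends to $0$ for fixed $t$.

\emph{The term $R_3$.} With $\Delta b$ and $\Delta\sigma$ evaluated at $(0,v(s))$,
\begin{align*}
G(t,s,0)&=\ip p{\Delta b}+\ip q{\Delta\sigma}+\tfrac12\ip{P\Delta\sigma}{\Delta\sigma}\\
&\qquad+f\bigl(t,s,v(s),\hat X(s),\hat Y(s),\hat Z+\ip p{\Delta\sigma}\bigr)-f\bigl(t,s,\hat u(s),\hat X(s),\hat Y(s),\hat Z\bigr).
\end{align*}
By \eqref{H}, $\delta\cH(s)$ is the same expression with $(t,p,P,q,\hat Z)$ replaced by
\[
\bigl(s,\ p(s,s),\ P(s,s),\ \Diag[q](s),\ \Diag[\hat Z](s)\bigr).
\]
We only need $s\in I:=E\cap[t,T]$, and $I\subset[t,t+\ep]$. For such $s$, Assumption \ref{ass:C} yields
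\[
|R_3|\le C(1+\hat X^*)^2\Bigl\{|p-p(s,s)|+|P-P(s,s)|+|q-\Diag[q](s)|+|\hat Z-\Diag[\hat Z](s)|+\ep\kappa(s)\Bigr\}.
\]
We estimate the terms in braces in the norm $\|\1_I\,\cdot\,\|_{4,1}$, using \eqref{CS}. The first two are $o(\ep)$, because $t\mapsto(p,P)(t,\cdot)$ is uniformly continuous into $L^{4,\infty}$. The last three are $O(\ep^{3/2})$, by \eqref{diag est} and because $\kappa\in L^{4,2}$. By H\"older's inequality, $\|\1_IR_3(t,\cdot)\|_{2,1}=o(\ep)$, uniformly in $t$.
\end{proof}

\begin{lemm}\label{lem:expansion}
For all $v\in\mathcal U[t_0,T]$ and $\tau\in[t_0,T)$,
\begin{equation}\label{expansion}
\Bigl\|\Delta J^\ep-\E_\tau\int_\tau^{\tau+\ep}\delta\cH(s)\,ds\Bigr\|_2=o(\ep).
\end{equation}
\end{lemm}

\begin{proof}
The function $d_\ep(t):=\|Y^\ep(t,t)-\tilde Y(t,t)\|_2$ is continuous on $[\tau,T]$. Since $\xi(\tau)=0$, we have $\tilde Y(\tau,\tau)=\hat Y(\tau)+M(\tau)$. So the left side of \eqref{expansion} is $d_\ep(\tau)$.

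For fixed $t$, the pair $(Y^\ep,Z^\ep)(t,\cdot)$ solves the BSDE with terminal value $h(t,X^\ep(T))$ and generator $f(t,s,u^\ep(s),X^\ep(s),Y^\ep(s,s),z)$. Compare it with \eqref{approx}, using \eqref{stab} on $[t,T]$. As $f$ is Lipschitz in $(y,z)$, this gives
\[
d_\ep(t)\le Ce_\ep(t)+C\bigl\||M|+|N|\bigr\|_{2,1}+C\int_t^Td_\ep(s)\,ds.
\]
By \eqref{MN}, Lemma \ref{lem:error} and Gronwall's inequality, $\sup_td_\ep(t)\le C\ep$. Now take any sequence $\ep_j\downarrow0$. The function $D(t):=\limsup_jd_{\ep_j}(t)/\ep_j$ is bounded and measurable. Divide the last display by $\ep_j$, and use \eqref{MN}, Lemma \ref{lem:error} and Fatou's lemma. We get $D(t)\le C\int_t^TD(s)\,ds$ for every $t$. Hence $D\equiv0$, and in particular $D(\tau)=0$.
\end{proof}

The final step is the Lebesgue point argument, as in \cite{Ham}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{expansion}, $\hat u$ is an open-loop equilibrium control if and only if
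\begin{equation}\label{local}
\liminf_{\ep\downarrow0}\E\Bigl[\chi\,\frac1\ep\int_\tau^{\tau+\ep}\delta\cH(s)\,ds\Bigr]\ge0
\end{equation}
for all $v$, $\tau$ and $\chi$ as in the definition.

\emph{Sufficiency.} If \eqref{min} holds, then $\delta\cH\ge0$ a.e.\ for every $v\in\mathcal U[t_0,T]$. This gives \eqref{local}.

\emph{Necessity.} Take a constant control $v\in U$. The map $s\mapsto\delta\cH(s)\in L^1(\Omega)$ is Bochner integrable. By Lebesgue's differentiation theorem \cite[Theorem 3.8.5]{HP}, for a.e.\ $\tau$ we have $\ep^{-1}\int_\tau^{\tau+\ep}\delta\cH\,ds\to\delta\cH(\tau)$ in $L^1(\Omega)$. For such $\tau$, take $\chi=\1_{\{\delta\cH(\tau)<0\}}$ in \eqref{local}. This shows that $\delta\cH(\tau)\ge0$ a.s. Hence $\cH(s,v)\ge\cH(s,\hat u(s))$ a.e. Now let $v$ range over a countable dense subset of $U$. The continuity of $\cH$ in $v$ gives \eqref{min}.
\end{proof}

\end{document}
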